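\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\summ}{\sum_{m=0}^{\infty}}
\newcommand{\on}{\quad\text{on }}

\title{Supersolutions and localization of kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the exponential estimate of Bogdan, Hansen and
Jakubowski for Neumann series of kernels with absorbing sets. The hypotheses
and the constant are unchanged. The proof checks that the asserted bound is
a supersolution, and it needs no auxiliary results.
\end{abstract}

\section{Introduction}

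Let us start with the heat kernel on $\R^d$,
\[
p(s,x,t,y)=[4\pi(t-s)]^{-d/2}e^{-|x-y|^2/[4(t-s)]},\qquad s<t,
\]
extended by zero to $s\ge t$. Given a Borel function $q\ge0$ and a point
$(t,y)$, put
\[
f=p(\cdot,\cdot,t,y),\qquad
Kh(s,x)=\int_\R\int_{\R^d}p(s,x,v,z)\,q(v,z)\,h(v,z)\,dz\,dv.
\]
The series $\summ K^mf$ is the Schr\"odinger perturbation of $p$ by $q$.
If $Kf\le\eta f$ with $\eta<1$, then its sum is at most $f/(1-\eta)$, as in
Khasminski's lemma \cite{CZ}. Often such smallness holds only after $q$ is
restricted to a short time interval, and the local bounds must then be
combined.

Bogdan, Hansen and Jakubowski \cite[Theorem~3.2]{BHJ} did this for an
arbitrary kernel on a measurable space, with differences of absorbing sets in
place of time intervals. Their result, the main theorem of \cite{BHJ}, is
Theorem~\ref{thm} below. It followed the estimates for transition densities in
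\cite{BHJ08,J}. A short argument for forward kernels on space-time is given in
\cite{BJS}, under a different hypothesis involving a superadditive function.
For Theorem~\ref{thm} itself, the only earlier proof we know is the original
one.

That proof fixes a partial sum of the series and runs an induction over the
slices between the absorbing sets. On each slice it considers the best
constant comparing the partial sum with $f$. This constant appears on both
sides of an inequality, so it is first shown to be finite, with the help of a
lemma on powers of $K$ \cite[Lemma~2.5]{BHJ}. The resulting recursion is then
estimated by a discrete Gronwall lemma \cite[Lemma~3.1]{BHJ}.

We apply $K$ to the asserted bound $g$ instead of the unknown sum, and find
that $g$ is a \emph{supersolution}: $f+Kg\le g$. The theorem follows by
iteration. This removes both lemmas, the preliminary finiteness estimate, the
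extremal constant and the induction over slices.

The slices, the corresponding splitting of $K$ and the constant are taken from
\cite{BHJ}. The fact that supersolutions dominate $\summ K^mf$ is classical,
see \cite{DM} or, for Markov kernels, \cite[Theorem~14.2.2]{MT}; we include
its one-line proof. Minimality of the perturbation series also plays a role in
the recent paper \cite{JS}. Our geometric weights are akin to Bielecki's
exponential weights \cite{B}. What we add is the observation that these
elementary devices give the whole theorem, with its exact constant.

Section~\ref{sec:k} fixes the notation. Section~\ref{sec:m} contains the proof
and a corollary of the same calculation. Section~\ref{sec:e}, on which the
proof does not depend, treats Schr\"odinger perturbations and the size of the
constants. Results of \cite{BHJ} are numbered as in its arXiv version.

\section{Kernels and slices}\label{sec:k}

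Throughout, $(E,\E)$ is a measurable space, $\E^+$ is the set of measurable
functions $E\to[0,\infty]$, and $0\cdot\infty=0$. We fix a kernel $K$, that
is, a family of measures $K(x,\cdot)$ on $\E$ depending measurably on
$x\in E$. No finiteness is assumed. The formula
\[
Kh(x)=\int h(y)\,K(x,dy),\qquad h\in\E^+,
\]
defines a monotone, countably additive and positively homogeneous map of
$\E^+$ into itself.

We also fix measurable sets
$\emptyset=A_0\subset A_1\subset\dots\subset A_k$ which are \emph{absorbing}:
for $x\in A_j$, the measure $K(x,\cdot)$ is carried by $A_j$. The
\emph{slices} and the corresponding parts of $K$ are
\[
S_j=A_j\setminus A_{j-1},\qquad K_jh=K(1_{S_j}h),\qquad j=1,\dots,k.
\]

\section{Majorization by a supersolution}\label{sec:m}

\begin{theorem}[Bogdan, Hansen and Jakubowski]\label{thm}
Suppose that $f\in\E^+$, $\eta\in[0,1)$ and $\beta\in[0,\infty)$ satisfy
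\begin{equation}\label{hyp}
K_jf\le\eta f\on S_j,\qquad K_jf\le\beta f\on A_k,\qquad j=1,\dots,k.
\end{equation}
Then
\begin{equation}\label{est}
\summ K^mf\le\frac1{1-\eta}\Bigl(1+\frac{\beta}{1-\eta}\Bigr)^{j-1}f
\on S_j,\qquad j=1,\dots,k.
\end{equation}
\end{theorem}

\begin{proof}
With $u=f/(1-\eta)$ and $b=\beta/(1-\eta)$, the hypothesis gives
\begin{equation}\label{loc}
f+K_ju\le u\on S_j,\qquad K_ju\le bf\on A_k,\qquad j=1,\dots,k.
\end{equation}
Let $g=(1+b)^{j-1}u$ on $S_j$, which is the right-hand side of \eqref{est},
and let $g=\infty$ off $A_k$. Since $A_j=S_1\cup\dots\cup S_j$ is absorbing,
on $S_j$ we have
\begin{align*}
f+Kg&=f+\sum_{i=1}^{j}(1+b)^{i-1}K_iu\\
&\le\Bigl(1+b\sum_{i=1}^{j-1}(1+b)^{i-1}\Bigr)f+(1+b)^{j-1}K_ju\\
&=(1+b)^{j-1}(f+K_ju)\le g.
\end{align*}
Thus $g\ge f+Kg$ on all of $E$. Substituting this inequality into itself gives
$g\ge f+Kf+\dots+K^nf+K^{n+1}g$ for every $n$, and so $g\ge\summ K^mf$.
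\end{proof}

\begin{remark}\label{rem}
No functions were subtracted or divided by one another, so the values $0$ and
$\infty$ need no separate treatment. Also, the particular form of $u$ and $b$
served only to obtain \eqref{loc}. Hence any $u\in\E^+$ and $b\in[0,\infty)$
satisfying \eqref{loc} yield $\summ K^mf\le(1+b)^{j-1}u$ on $S_j$.
\end{remark}

Another choice of $u$ covers the situation of \cite[Corollary~3.4]{BHJ}, where
smallness on a slice is replaced by a bound for the series of $K_j$.

\begin{corollary}\label{cor}
Suppose that $f\in\E^+$, $c\in[1,\infty)$ and $\beta\in[0,\infty)$ satisfy
\begin{equation}\label{ser}
\summ K_j^mf\le cf\on S_j,\qquad K_jf\le\beta f\on A_k,\qquad j=1,\dots,k.
\end{equation}
Then $\summ K^mf\le c(1+\beta c)^{j-1}f$ on $S_j$, for $j=1,\dots,k$.
\end{corollary}

\begin{proof}
Let $u=\summ K_j^mf$ on $S_j$, and $u=0$ off $A_k$. The function $K_ju$
depends only on the values of $u$ on $S_j$. Therefore $f+K_ju=u$ on $S_j$, and
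$K_ju\le cK_jf\le\beta cf$ on $A_k$. This is \eqref{loc} with $b=\beta c$. We
conclude by Remark~\ref{rem}, since $u\le cf$.
\end{proof}

\section{Examples and applications}\label{sec:e}

We first return to space-time and recover the estimate of
\cite[Theorem~4.6]{BHJ}.

\begin{example}
Let $E=\R\times X$, where $X$ is a measurable space, and let $\mu$ be a
$\sigma$-finite measure on $E$. Let $p\ge0$ be measurable on $E\times E$, with
$p(s,x,t,y)=0$ for $s\ge t$. Fix $(t,y)\in E$ and put
\[
f=p(\cdot,\cdot,t,y),\qquad Kh(s,x)=\int p(s,x,v,z)h(v,z)\,d\mu(v,z).
\]
Split $[r,t)$ into intervals $I_1,\dots,I_k$, numbered from right to left.
Assume that for some $\eta\in[0,1)$ and all $j$, $s\in[r,t)$ and $x\in X$,
\[
\int_{I_j\times X}p(s,x,v,z)\,p(v,z,t,y)\,d\mu(v,z)\le\eta\,p(s,x,t,y).
\]
The half-spaces $A_j=(I_j\cup\dots\cup I_1\cup[t,\infty))\times X$ are
absorbing. Both $f$ and $Kf$ vanish on $[t,\infty)\times X$, so \eqref{hyp}
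holds with $\beta=\eta$. By Theorem~\ref{thm},
\[
\summ K^mf(s,x)\le(1-\eta)^{-j}\,p(s,x,t,y),\qquad s\in I_j,\ x\in X.
\]
\end{example}

The constants in Section~\ref{sec:m} are attained. For $\beta=\eta$, compare
\cite[Example~4.5]{BHJ}.

\begin{example}
Let $0\le\eta<1$ and $\beta\ge\eta$. (If $\beta<\eta$, then \eqref{hyp} allows
us to replace $\eta$ by $\beta$.) On $E=\{1,\dots,k\}$ take $S_j=\{j\}$, $f=1$
and
\[
Kh(j)=\eta h(j)+\beta\sum_{i<j}h(i).
\]
Then \eqref{hyp} holds, and the calculation in the proof of Theorem~\ref{thm}
gives $g=1+Kg$. The finite function $\summ K^m1$ solves the same linear
system, which is triangular with diagonal entries $1-\eta\ne0$. So there is
equality in \eqref{est}, and also in Corollary~\ref{cor} with $c=1/(1-\eta)$.
\end{example}

The last example explains why Corollary~\ref{cor} does not reproduce the
constant in \cite[Corollary~3.4]{BHJ}.

\begin{example}
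Assume \eqref{ser} with $c>1$, and $Kf\le\beta f$ on $A_k$. Choose $N$ with
$\theta=c(1-1/c)^N<1$. The arXiv version of \cite[Corollary~3.4]{BHJ} bounds
the series on $S_j$ by $C(1+\beta/(1-\theta))^{j-1}f$, where $C$ depends only
on $\beta$, $c$ and $N$. This rate of growth can fail. Indeed, let
$E=\{1,\dots,2k\}$, $A_j=\{1,\dots,2j\}$, $f=1$, and
\[
Kh(1)=0,\qquad Kh(x)=2h(x-1),\quad x\ge2.
\]
The assumptions hold with $\beta=2$ and $c=3$. For $N=6$ we get
$\theta=64/243<1/3$, hence $1+\beta/(1-\theta)<4$. However,
$\summ K^m1(2j)=4^j-1$, and $j\le k$ may be arbitrarily large. The reason is
that the argument in \cite{BHJ} applies Theorem~\ref{thm} to $K^N$, for which
the available global bound is $\beta^N$ rather than $\beta$. This affects only
the constant in that corollary; the comparability of the series with $f$
remains true by Corollary~\ref{cor}.
\end{example}

\end{document}
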